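\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\CC}{\mathcal C}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\IR}{IR}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Isometric oriented trees in graphs of subexponential order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a graph on $\exp(n^{6/7+o(1)})$ vertices, every orientation of which contains an isometric copy of every oriented tree on $n$ vertices, and observe that $\exp(\Omega(\sqrt n))$ vertices are necessary. Thus the isometric Ramsey number of oriented trees has stretched exponential growth. Up to the value of the exponent, this answers a question of Banakh, Idzik, Pikhurko, Protasov and Pszczo\l a, whose bounds were $n^2/2$ and $n^{2n+o(n)}$.
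\end{abstract}

\section{Introduction}

The Ramsey problem for orientations asks for a small graph $G$ which contains a given acyclic digraph $H$ however its edges are oriented. For trees it has a long history. By the Gallai--Roy theorem, chromatic number $n$ forces a directed path on $n$ vertices. Burr~\cite{Burr} conjectured that chromatic number $2n-2$ forces every oriented tree on $n$ vertices, and Fan, Lu and Chen~\cite{FLC} recently showed that $O(n\log n)$ is enough. Induced copies were studied by Kohayakawa, \L uczak and R\"odl~\cite{KLR}, who proved that $O(n^4\log n)$ vertices suffice for oriented trees and that $n^2/2$ are needed for the directed path.

Here we ask for the copy of $H$ to be \emph{isometric}: the distance between any two of its vertices must be the same in $G$ as in $H$, where distances ignore orientations. The \emph{isometric Ramsey number} $\IR(\mathcal H)$ of a family $\mathcal H$ is the least order of a graph all of whose orientations contain an isometric copy of each member of $\mathcal H$. It was introduced by Banakh, Idzik, Pikhurko, Protasov and Pszczo\l a~\cite{BIPPP}, who deduced from a theorem of Dellamonica and R\"odl~\cite{DR} that it is finite for finite families of acyclic digraphs; see also~\cite{Cav} for oriented cycles. For the family $\mathcal T_n$ of oriented trees on $n$ vertices they obtained
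\[ n^2/2\le \IR(\mathcal T_n)\le n^{2n+o(n)}. \]
They asked for the growth rate of $\IR(\mathcal T_n)$, and in particular whether it is $n^{o(n)}$. We show that the growth is stretched exponential. Write $I_n$ for the directed path on $n$ vertices.

\begin{thm}\label{thm:IR}
There is a constant $C$ such that for all large $n$ we have
\[ 2^{\sqrt{n/2}-1}\le \IR(I_n)\le \IR(\mathcal T_n)\le \exp\big(n^{6/7}(\log n)^C\big). \]
\end{thm}

We do not determine the exponent, which is left between $1/2$ and $6/7$. The lower bound follows quickly from the low diameter decompositions of Awerbuch and Peleg~\cite{AP} and Linial and Saks~\cite{LS}, so our main contribution is the upper bound. One may compare it with the usual way of forcing isometry, which is to take a host of girth at least $2n-2$ and large chromatic number. Such a host has $2^{\Omega(n)}$ vertices by the Moore bound.

Our host instead comes with many integer coordinates, each of which changes by at most one along an edge, and we embed the tree so that a few of them follow a prescribed pattern. This gives our main result, from which the upper bound follows. A homomorphism of digraphs is a map sending arcs to arcs.

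\begin{thm}\label{thm:main}
There is a constant $C$ with the following property. Let $m$ be a large power of two, let $k=\lceil 3\log m\rceil$ and let $2\le n\le m^{7/6}/(\log m)^C$. Then there is a graph $G$ on at most $\exp(m(\log m)^C)$ vertices such that the following holds. Suppose that $T\in\mathcal T_n$ and that $\phi:V(T)\to\Z^k$ satisfies $\|\phi(u)-\phi(v)\|_\infty=1$ for all adjacent $u,v$. Then every orientation of $G$ admits a homomorphism $f$ from $T$ with
\[ d_G(f(u),f(v))\ge\|\phi(u)-\phi(v)\|_\infty\qquad\text{for all }u,v\in V(T). \]
\end{thm}

The graph $G$ is an explicit discretisation of an $m$-dimensional torus. If $T$ cannot be embedded, then the failed attempts define a potential on the torus, and we split its range into $r$ intervals. A volume argument shows that one of the resulting regions carries a measure which is almost invariant under unit steps in most directions, with an error of about $\sqrt r/m^{3/2}$. We then show that within this region the orientation can obstruct only about a $1/(r\sqrt m)$ fraction of the measure at each step. For $r=m^{2/3}$ both losses are about $m^{-7/6}$, which is too little to stop $T$.

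Section~\ref{sec:construction} contains the construction and the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:applications} we deduce Theorem~\ref{thm:IR}, and also a lower bound for low diameter orderings.

\medskip\noindent\textbf{Notation.}
Logarithms are natural unless a base is shown. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_F$, $\|\cdot\|_\op$ and $\|\cdot\|_*$ for the Frobenius, operator and nuclear norms, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. The Jacobian matrix of a map $F$ is $F'$, and $Z$ is a standard Gaussian vector in $\R^m$. Both $a\lesssim b$ and $a=\tO(b)$ mean that $|a|\le b(\log m)^{O(1)}$, with an absolute implied constant. We always assume that $m$ is sufficiently large.

\section{The construction and its analysis}\label{sec:construction}

Throughout this section $m,k,n$ are as in Theorem~\ref{thm:main}, and
\begin{gather*}
L=\log m,\qquad D=2\lceil L^{40}\rceil,\qquad r=\lceil m^{2/3}\rceil,\qquad K=L\sqrt r,\\
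\sigma=L^{-10},\qquad \Delta=\frac1{100k},\qquad \delta=\ee^{-L^3},\qquad \eta=m^{-7/6}.
\end{gather*}
Note that $K/m^{3/2}\lesssim\eta$.

\subsection{The graph}

Let $\CC\subseteq\R^m$ consist of the unit vectors $m^{-1/2}\big((-1)^{\mathrm{Tr}\,p(a)}\big)_{a\in\mathbb F_m}$, where $p$ ranges over polynomials of degree less than $2D$ over $\mathbb F_m$ and $\mathrm{Tr}$ is the trace to $\mathbb F_2$. This is the standard dual BCH sample space. A \emph{frame} is a tuple $s=(e_1,\dots,e_k)\in\CC^k$. It is \emph{degenerate} if $e_i=\pm e_j$ for some $i\ne j$. Random frames are always uniform. We use the following facts.

\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} We have $|\CC|\le m^{2D}$, and any $2D$ coordinates of a random $e\in\CC$ have independent uniform signs. By the Carlitz--Uchiyama bound~\cite[Chapter 9]{MS}, $|\ip e{e'}|\le 2D/\sqrt m$ whenever $e\ne\pm e'$.
\item\label{C2} Let $P$ be a scalar or vector polynomial of degree $j\le2$ in the coordinates of a random frame, and let $2\le q\le D$ be even. Then $\P(|P|>3q^{j/2}\|P\|_2)\le\ee^{-q}$. This follows from Bonami's inequality $\|P\|_q\le q^{j/2}\|P\|_2$ \cite[Chapter 9]{OD}, as the $q$th moment is the same as for independent signs.
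\item\label{C3} For a vector $u$ and a matrix $N$, direct expansion gives $\|\ip u{e_i}\|_2=|u|/\sqrt m$ and $\|Ne_i\|_2=\|N\|_F/\sqrt m$, and also $\|\ip{e_i}{Ne_j}\|_2\le2\|N\|_F/m$ if $\tr N=0$. By duality, $\|\E\,ce_i^{\sf T}\|_F\le\|c\|_2/\sqrt m$ for any random scalar or vector $c$, and $\|\E\,c(e_ie_i^{\sf T}-I/m)\|_F\le2\|c\|_2/m$ for any random scalar $c$.
\end{enumerate}
By \ref{C1}, a random frame is degenerate with probability at most $\ee^{-D}$. The same bound holds for the probability that two independent frames share a vector up to sign.

We also need four standard properties of Gaussian measure.

\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} Let $\rho_z$ be the density of $Z+z$ with respect to the law of $Z$. If $z,z'$ are independent copies of a bounded random vector and $p\ge2$, then
\[ \|\E_z\rho_z(Z)-1\|_p^2\le\E\exp\big((p-1)\ip z{z'}\big)-1. \]
This is hypercontractivity~\cite[Chapter 11]{OD}, since the noise operator with correlation $\theta$ sends $\rho_z$ to $\rho_{\theta z}$, and $\rho_z\rho_{z'}$ has mean $\exp\ip z{z'}$.
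\item\label{G2} If $Z,Z'$ are standard Gaussian vectors with correlation in $[0,1/2]$, then $\P(Z\in S,\,Z'\in S')\ge\P(Z\in S)^2\,\P(Z'\in S')^2$. This is reverse hypercontractivity~\cite{Bor}.
\item\label{G3} Two sets of standard Gaussian measure at least $\delta$ are at distance $O(\sqrt{\log(1/\delta)})$; see~\cite{Pis}.
\item\label{G4} If $f$ is Lipschitz and $p\ge2$, then $\|f(Z)-\E f(Z)\|_p=O(\sqrt p)\,\|\nabla f(Z)\|_p$; see~\cite{Pis}.
\end{enumerate}

Let $\TT=\R^m/(2n\sqrt m\,\Z^m)$. We identify sets and functions on $\TT$ with their periodic lifts. For $y\in\TT$ and $e\in\CC$ put
\[ h_e(y)=\lfloor\ip ye+1/2\rfloor\bmod 2n. \]
The vertices of $G$ are the distinct vectors $(h_e(y))_{e\in\CC}$ with $y\in\TT$. Two distinct vertices are adjacent if they differ by $0$ or $\pm1$ modulo $2n$ in every coordinate. We identify a set of vertices with its preimage in $\TT$.

On a fundamental cube, the vertex of $y$ is determined by the face containing $y$ in an arrangement of $H\le(4nm+2)|\CC|$ hyperplanes. Hence $G$ has at most $(2H+1)^m\le\exp(mL^{42})$ vertices, as required.

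Fix an orientation of $G$, and $T,\phi$ as in the theorem. The \emph{$s$-increment} of an arc $y\to y'$ is the vector $(h_{e_i}(y')-h_{e_i}(y))_{i\le k}\in\{0,\pm1\}^k$. Call a homomorphism from a subtree of $T$ an \emph{$s$-map} if the image of every arc $u\to v$ has $s$-increment $\phi(v)-\phi(u)$. As $\|\phi(u)-\phi(v)\|_\infty<n$ for all $u,v$, any $s$-map of $T$ satisfies the conclusion of the theorem. \emph{For the rest of this section we suppose, for a contradiction, that $T$ has no $s$-map for any frame $s$.}

We record this failure in a family of sets, which play the role of the levels in the Gallai--Roy theorem. Root $T$, and let $\omega=(s,v)$ range over pairs of a frame and a non-root vertex, with the uniform distribution. Whenever $\omega$ and $s$ appear together, $s$ is the frame of $\omega$.

\begin{lem}\label{lem:sets}
There are sets $A_\omega,B_\omega\subseteq V(G)$ and non-zero vectors $\eps_\omega\in\{0,\pm1\}^k$ such that
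\begin{enumerate}[label=(\alph*),nosep]
\item no arc from $A_\omega$ to $B_\omega$ has $s$-increment $\eps_\omega$;
\item $\E_v\big(1_{A_{(s,v)}}(y)+1_{B_{(s,v)}}(y)\big)\ge1+1/n$ for every $s$ and $y$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $s$. Let $T_v$ be the subtree formed by $v$ and its descendants, and let $R_v$ be the set of images of $v$ under $s$-maps of $T_v$. If $v$ has parent $u$, let $N_v$ be the set of vertices which are \emph{not} the image of $u$ under any $s$-map of $T_v+u$. If $u\to v$, take $(A_\omega,B_\omega)=(N_v,R_v)$ and $\eps_\omega=\phi(v)-\phi(u)$. Otherwise swap the two sets and negate $\eps_\omega$. Then (a) holds.

A vertex outside $R_u$ lies in $N_v$ for some child $v$ of $u$. Summing over all $u$, and using that $R_u=\emptyset$ at the root, gives $\sum_v(1_{R_v}+1_{N_v})\ge n$, where the sum is over the $n-1$ non-root vertices. This proves (b).
\end{proof}

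We will discount frames for which a point is close to a jump of some $h_{e_i}$. Fix a smooth $\chi:\R/\Z\to[0,1]$ which equals $1$ within distance $\Delta$ of $1/2$, vanishes at distance at least $2\Delta$ from $1/2$, and has $\chi'=O(L)$ and $\chi''=O(L^2)$. Define
\[ \psi_s(y)=\exp\Big(-L^2\sum_{i=1}^k\chi(\ip y{e_i})\Big)
\qquad\text{and}\qquad g(y)=\E_\omega\,\psi_s(y)1_{A_\omega}(y). \]
The function $g$ is our potential. Partition $[0,1]$ into $r$ intervals of length $1/r$, and let $X_1,\dots,X_r\subseteq\TT$ be their preimages under $g$.

\subsection{An almost invariant measure}

Let $\mathcal M$ be the set of $m\times m$ matrices $M$ with $\tr M=0$, $\|M\|_\op\le L$ and $\|M\|_F\le K$. Let $\mathcal F$ be the set of smooth $F:\TT\to\R^m$ such that $|F|\le1$, $\|F'\|_\op\le1$, and $F'$ is $1$-Lipschitz in operator norm.

The next lemma is a quantitative relative of Lebesgue's covering theorem. Its proof combines a duality between invariant measures and Lyapunov functions, in the spirit of Sullivan~\cite{Sul}, with a Jacobian estimate in the spirit of Besicovitch~\cite{Bes}.

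\begin{lem}\label{lem:measure}
There are $X\in\{X_1,\dots,X_r\}$ and a random pair $(Y,M_0)\in\TT\times\mathcal M$ such that $\P(y+\sigma Z\in X)\ge1/(2r)$ for every value $y$ of $Y$, and
\[ \big|\E\tr\big(F'(Y)(I+M_0)\big)\big|\le m^{-20}\qquad\text{for all }F\in\mathcal F. \]
\end{lem}

\begin{proof}
Put $p_j(y)=\P(y+\sigma Z\in X_j)$ and $U_j=\{y:p_j(y)\ge1/(2r)\}$. Suppose that the lemma fails. The set $\mathcal F$ is convex and symmetric, so the minimax theorem, applied to probability measures on the compact set $U_j\times\mathcal M$, gives $F_j\in\mathcal F$ with
\[ \tr F_j'(y)>m^{-20}+\max_{M\in\mathcal M}\tr(F_j'(y)M)\qquad\text{for all }y\in U_j. \]
By duality of norms, the maximum here is the minimum of $L\|N_1\|_*+K\|N_2\|_F$ over decompositions $F_j'(y)=cI+N_1+N_2$. Let $a_j=\max\{\tr F_j',m^{-20}\}$, and divide an optimal decomposition by $a_j(y)$. The trace is now $1$, so $\|cI\|_F\le2/\sqrt m+1/K\le3/K$. Absorbing $cI$ into $N_2$, we see that on $U_j$ the matrix $F_j'/a_j$ lies in the convex set
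\[ \mathcal N=\{N_1+N_2:\ \tr(N_1+N_2)=1,\ \|N_1\|_*\le1/L,\ \|N_2\|_F\le4/K\}. \]

The functions $\max\{p_j-1/(2r),0\}$ are $(1/\sigma)$-Lipschitz and have sum at least $1/2$. Normalise them to a partition of unity $(\rho_j)$, put $b=K^2/32$, and define
\[ \Phi(y)=y-b\sum_{j=1}^r\frac{\rho_j(y)}{a_j(y)}F_j(y). \]
This map and the functions $\rho_j/a_j$ are $m^{O(1)}$-Lipschitz. Almost everywhere, $\Phi'$ differs by a matrix of rank at most $r$ from a matrix $W=I-b(N_1+N_2)$ with $N_1,N_2$ as in the definition of $\mathcal N$. We have
\[ \|W\|_*\le\frac bL+\frac{m+\|I-bN_2\|_F^2}{2}
\le m+\frac{2b}L-b+\frac{8b^2}{K^2}\le m-\frac b2. \]
The $r$ largest singular values of $\Phi'$ are at most $m^{O(1)}$, and its $(i+r)$th singular value is at most the $i$th singular value of $W$. Using $\log t\le t-1$ we obtain
\[ \log|\det\Phi'|\le O(rL)+\|W\|_*-(m-r)\le O(rL)-rL^2/64<0. \]
By the area formula, $\Phi(\TT)$ has smaller volume than $\TT$. But $\Phi$ is homotopic to the identity of $\TT$, so it is surjective, a contradiction.
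\end{proof}

We fix $X,Y,M_0$ and smooth the measure. For $\tau>0$ let $x=Y+\tau Z\in\TT$, with $Z$ independent of $(Y,M_0)$. Let $\mu$ be the density of $x$, and put
\[ M(x)=\E(M_0\mid x)\in\mathcal M,\qquad V=I+M. \]
These functions are smooth and $\mu>0$. Write $\dv(\mu V)$ for the vector with entries $\sum_b\partial_b(\mu V_{bc})$. Let $\gamma_x$ be the Gaussian measure with mean $x$ and covariance $(\sigma^2-\tau^2)I$, and call $x$ \emph{good} if $\gamma_x(X)\ge m^{-30}$.

\begin{lem}\label{lem:smooth}
We can choose $\tau^2\in[\sigma^2/8,\sigma^2/4]$ so that the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item $\E\|\nabla M(x)\|_F^2\lesssim K^2$.
\item $\int_\TT|\dv(\mu V)|\le m^{-19}$.
\item $\int_\TT|\nabla\mu|\,f\le\tO(K)\|f(x)\|_2+m^{-19}$ for every measurable $f:\TT\to[0,1]$.
\item The point $x$ is good with probability at least $1-m^{-14}$.
\end{enumerate}
\end{lem}

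\begin{proof}
Both $\mu$ and $\mu M$ solve the heat equation in the time $\tau^2$. Differentiating and integrating by parts gives
\[ \frac{d}{d(\tau^2)}\int\mu\|M\|_F^2=-\int\mu\|\nabla M\|_F^2. \]
As $0\le\int\mu\|M\|_F^2\le K^2$, some $\tau$ in the given range satisfies (a).

Let $f:\TT\to\R^m$ be smooth with $|f|\le1$, and put $F(y)=\E f(y+\tau Z)$. Then $\tau^2F/2\in\mathcal F$ and $\int\ip f{\dv(\mu V)}=-\E\tr(F'(Y)(I+M_0))$, so (b) follows from Lemma~\ref{lem:measure}. Differentiating the Gaussian kernel gives
\[ \nabla\mu=\dv(\mu V)+\tau^{-1}\mu\,\E(M_0^{\sf T}Z\mid x). \]
Since $\E|M_0^{\sf T}Z|^2\le K^2$, part (c) follows by Cauchy--Schwarz.

Finally, condition on $Y$, and let $p$ be the probability that $x$ is not good. If $y\sim\gamma_x$, then $(x-Y)/\tau$ and $(y-Y)/\sigma$, taken in $\R^m$, are standard Gaussian vectors with correlation $\tau/\sigma\le1/2$. By \ref{G2},
\[ m^{-30}\ge\P(x\text{ is not good},\ y\in X)\ge p^2/(2r)^2, \]
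which gives (d).
\end{proof}

From now on a random $x$ has density $\mu$ and is independent of $\omega$.

\subsection{Moving along a frame}

If $s$ is non-degenerate, let $w_\omega$ be the vector in its span with $(\ip{w_\omega}{e_i})_{i\le k}=\eps_\omega$. By \ref{C1} we have $w_\omega=\sum_i\theta_ie_i$ with $|\theta_i|\le2$. For degenerate $s$ put $w_\omega=0$. Translation by $w_\omega$ has the right increment, but need not preserve $\mu$ accurately enough. We therefore perturb it.

\begin{lem}\label{lem:flow}
There are vectors $z_\omega(x)\in\R^m$ and a set of \emph{regular} pairs $(x,\omega)$, of probability $1-\tO(\eta)$, with the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item For any measurable functions $f_\omega:\TT\to[0,1]$ we have $\E\,\psi_s(x)\big(f_\omega(x+z_\omega(x))-f_\omega(x)\big)=\tO(\eta)$.
\item If $(x,\omega)$ is regular, then $s$ is non-degenerate and $|z_\omega(x)-w_\omega|\le m^{-1/10}$.
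\item Fix $x$ and a unit vector $u$. Then $|\ip u{z_\omega(x)}|\lesssim m^{-1/2}$ for all $\omega$ with $(x,\omega)$ regular, apart from a set of $\omega$ of probability at most $\ee^{-D/3}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $w=w_\omega$. The vector field $Vw$ almost preserves $\mu$, but its inner products with the $e_i$ need correcting. We use the field $\xi=V(w-\zeta)$, where $\zeta$ has coordinates
\[ \zeta_a(x)=\sum_{i=1}^ke_{i,a}\sum_{b\ne a}\sum_{c\ne a}e_{i,b}M_{bc}(x)w_c. \]
Restoring the omitted terms, we have $\zeta=\sum_i\ip{e_i}{Mw}e_i-\zeta^*$, where
\[ \zeta^*_a=\sum_ie_{i,a}\big(e_{i,a}(Mw)_a+(M^{\sf T}e_i)_aw_a-e_{i,a}M_{aa}w_a\big). \]
All coordinates of $w$ and $e_i$ are $\tO(m^{-1/2})$, so $|\zeta^*|\lesssim\big(|Mw|+\sum_i|M^{\sf T}e_i|\big)/m+K/m^{3/2}$. Thus $|\zeta^*|\lesssim1/m$ and $|\zeta|,|\xi|\lesssim1$ always, and $\E_\omega|\zeta^*|\lesssim\eta$ by \ref{C3}.

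\smallskip\noindent\emph{The increments.}
For non-degenerate $s$ we have
\[ \ip\xi{e_j}-\eps_{\omega,j}=-\sum_i\ip{e_i}{Mw}\big(\ip{Ve_i}{e_j}-1_{i=j}\big)+\ip{V\zeta^*}{e_j}. \]
By \ref{C3}, the two factors in each summand have $L^2$ norms $\tO(K/m)$ and $\tO(m^{-1/2})$. Hence
\begin{equation}\label{eq:drift}
\E\,1_{s\text{ non-degenerate}}\,|\ip{\xi(x)}{e_j}-\eps_{\omega,j}|\lesssim\eta.
\end{equation}

\smallskip\noindent\emph{The divergence.}
Put $\Theta_{abc}=\sum_dV_{da}\partial_dM_{bc}$, so that $\|\Theta\|_F\le(L+1)\|\nabla M\|_F$ and $\sum_b\Theta_{abb}=0$. Then
\[ \dv(\mu\xi)=\ip{\dv(\mu V)}{w-\zeta}-\mu\sum_{i,j}\theta_jP_{ij},
\qquad P_{ij}=\sum_a\sum_{b\ne a}\sum_{c\ne a}\Theta_{abc}e_{i,a}e_{i,b}e_{j,c}. \]
Each term of $P_{ij}$ involves three distinct signs, unless $i=j$ and $b=c$. Each product of three distinct signs occurs at most six times, and the exceptional terms sum to $-m^{-1}\sum_a\Theta_{aaa}e_{i,a}$. By orthogonality, $\E_s|P_{ij}|=O(\|\Theta\|_F/m^{3/2})$. Lemma~\ref{lem:smooth}(a,b) now gives
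\begin{equation}\label{eq:div}
\E_\omega\int_\TT|\dv(\mu\xi)|\lesssim\eta.
\end{equation}

Let $(x_t)_{0\le t\le1}$ be the flow of $\xi$ starting from $x$, and put $z_\omega(x)=\int_0^1\xi(x_t)\,dt$. Let $J_t=\mu(x_t)\det(\partial x_t/\partial x)/\mu(x)$. Then $\E_xJ_tf(x_t)=\E_xf(x)$ for all $f\ge0$, and $dJ_t/dt=J_t\cdot(\dv(\mu\xi)/\mu)(x_t)$. So \eqref{eq:div} implies
\begin{equation}\label{eq:J}
\E\sup_t|J_t-1|\lesssim\eta.
\end{equation}
Let $\mathcal J$ be the event that $s$ is non-degenerate and $J_t\ge1/2$ for all $t$. It has probability $1-\tO(\eta)$, and for any functions $H_\omega\ge0$ we have
\begin{equation}\label{eq:transfer}
\E\,1_{\mathcal J}\int_0^1H_\omega(x_t)\,dt\le2\,\E H_\omega(x).
\end{equation}
The weight $\psi_s(y)$ is a $\tO(1)$-Lipschitz function of the numbers $\ip y{e_i}$ modulo $1$. Thus \eqref{eq:drift} and \eqref{eq:transfer} give $\E|\psi_s(x_1)-\psi_s(x)|\lesssim\eta$. By \eqref{eq:J}, the means of $\psi_sf_\omega$ at $x_1$ and at $x$ differ by $\tO(\eta)$. This proves (a).

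\smallskip\noindent\emph{Regular pairs.}
For (c) we need to know that the conditional law of $M_0$ does not change too quickly along the flow. Let $p_x$ be the density of the law of $(Y,M_0)$ given $x$, with respect to its unconditional law, and put $S=\nabla_x\log p_x(Y,M_0)$. By Bayes' formula,
\[ \tau S=\E(Z\mid x)-\E(Z\mid x,Y,M_0). \]
By Jensen's inequality and $\E\exp(|Z|^2/4)=2^{m/2}$, we have $\E|S|^2\lesssim m$, and $|S|\le4\sqrt m/\tau$ with probability at least $1-2\ee^{-m/2}$. Let $\lambda=L^{28}$ and
\[ H_\omega(x)=1_{|M(x)w|>m^{-1/8}}+1_{|\zeta(x)|>m^{-1/2}}
+\E\big(|\ip S\xi|\,1_{|\ip S\xi|>\lambda}\ \big|\ x,\omega\big). \]
The frame is independent of $(x,S)$, so we may apply \ref{C2} and \ref{C3} with $q=2\lceil L^{30}\rceil$. With probability $1-O(k^2\ee^{-q})$ we have $|Mw|\lesssim K/\sqrt m$, $|\zeta|\lesssim K/m$, $|S|\le4\sqrt m/\tau$ and
\[ |\ip{V^{\sf T}S}w|=O(kL\sqrt q/\tau)=O(L^{27}). \]
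In this case $|\ip S\xi|\le\lambda$. By Cauchy--Schwarz, $\E H_\omega(x)\le\exp(-L^{29})$.

Call $(x,\omega)$ regular if $\mathcal J$ holds and $\int_0^1H_\omega(x_t)\,dt\le\ee^{-2\lambda}$. By \eqref{eq:transfer} this has probability $1-\tO(\eta)$. For a regular pair,
\begin{equation}\label{eq:z}
\Big|z_\omega(x)-w-\int_0^1M(x_t)w\,dt\Big|\lesssim m^{-1/2},
\end{equation}
and the integral has norm at most $2m^{-1/8}$. This proves (b).

Along the flow we have $dp_{x_t}/dt=\ip S\xi p_{x_t}$, with $S$ and $\xi$ evaluated at $x_t$. Integrating the derivative of $\ee^{-\lambda t}p_{x_t}$ shows that, for a regular pair and any event $\mathcal E$ determined by $M_0$,
\begin{equation}\label{eq:posterior}
\P(\mathcal E\mid x_t)\le\ee^\lambda\,\P(\mathcal E\mid x)+\ee^{-\lambda}.
\end{equation}
Here $\P(\,\cdot\mid x_t)$ denotes the law with density $p_{x_t}$. Fix $x$ and $u$, and let $\mathcal E_\omega$ be the event $|\ip u{M_0w}|>L^{23}/\sqrt m$. By \ref{C2} with $q=D$ we have $\E_\omega\P(\mathcal E_\omega\mid x)\le k\ee^{-D}$. So, outside a set of $\omega$ of probability $\ee^{-D/3}$, we have both $\P(\mathcal E_\omega\mid x)\le\ee^{-D/2}$ and $|\ip uw|\le L^{23}/\sqrt m$. If such an $\omega$ is regular, then \eqref{eq:posterior} gives $|\ip u{M(x_t)w}|\lesssim m^{-1/2}$ for all $t$. Now (c) follows from \eqref{eq:z}.
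\end{proof}

Property (c) implies that a fixed set hardly notices a typical step. When $x$ is fixed we write $z_\omega=z_\omega(x)$, and call $\omega$ regular if $(x,\omega)$ is.

\begin{lem}\label{lem:shift}
There is $\kappa\lesssim m^{-1/2}$ such that the following holds for every $x$ and every Borel set $S\subseteq\R^m$. All regular $\omega$, apart from a set of probability at most $2\ee^{-D/6}$, satisfy
\[ |\gamma_{x+z_\omega}(S)-\gamma_x(S)|\le\kappa\gamma_x(S)+2\delta. \]
\end{lem}

\begin{proof}
It suffices to prove the bound without the term $2\delta$ when $\gamma_x(S)\ge\delta$, since a smaller set can be enlarged to have measure $\delta$.

Let $W$ be any set of regular $\omega$ of probability at least $\ee^{-D/6}$. Let $z,z'$ be independent copies of $z_\omega$ conditioned on $W$, and put $U=L^3\ip z{z'}/(\sigma^2-\tau^2)$. Always $|z|=O(L)$ and $|U|=O(L^{25})$. By Lemma~\ref{lem:flow}(c) we have $|U|\lesssim m^{-1/2}$ with probability at least $1-\ee^{-D/6}$, and also $|\E z|\lesssim m^{-1/2}$, whence $\E U\lesssim1/m$. Therefore $\E\ee^U-1\lesssim1/m$. By H\"older's inequality and \ref{G1} with $p=L^3+1$,
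\[ |\E\gamma_{x+z}(S)-\gamma_x(S)|\lesssim m^{-1/2}\gamma_x(S)^{1-1/p}\le\ee\,m^{-1/2}\gamma_x(S). \]
For a suitable $\kappa$, it follows that $W$ can be neither the set where the required bound fails from above nor the set where it fails from below.
\end{proof}

\subsection{Using the orientation}

Define
\[ \nu_x(S)=\frac{\gamma_x(S\cap X)}{\max\{\gamma_x(X),m^{-30}\}},\qquad
\alpha_\omega(x)=\nu_x(A_\omega),\qquad\beta_\omega(x)=\nu_x(B_\omega). \]
For good $x$ the measure $\nu_x$ is a probability measure. By Lemma~\ref{lem:sets}(b), the sum $\alpha_\omega+\beta_\omega$ then exceeds $1$ by at least $1/n$ on average. We will use Lemma~\ref{lem:sets}(a) to bound this excess in terms of two quantities. For good $x$ put $g_x(y)=\E_\omega\,\psi_s(x)1_{A_\omega}(y)$ and
\[ \Sigma(x)=\E_\omega\,\psi_s(x)\alpha_\omega(x)(1-\alpha_\omega(x)),\qquad
\Pi(x)=\E_{y,y'\sim\nu_x}|g_x(y)-g_x(y')|, \]
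where $y,y'$ are independent. For other $x$ put $\Sigma(x)=\Pi(x)=0$.

\begin{lem}\label{lem:local}
We have
\[ \E\,\psi_s(x)\big(\alpha_\omega(x)+\beta_\omega(x+z_\omega(x))-1\big)\le3\kappa\,\E\big(\Pi(x)-\Sigma(x)\big)+\tO(\eta). \]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:smooth}(d) we may restrict to good $x$, so fix such a point. Call $\omega$ \emph{active} if it is regular and every $\ip x{e_i}$ is at distance at least $\Delta$ from $\Z+1/2$. Let $\pi$ be the measure giving each active $\omega$ mass $\psi_s(x)\P(\omega)$. A regular inactive $\omega$ has $\psi_s(x)\le\exp(-L^2)$, so the total weight of inactive $\omega$ has mean $\tO(\eta)$ over $x$. We may therefore compute the left side, $\Sigma$ and $\Pi$ using only active $\omega$. With this convention we will prove
\begin{equation}\label{eq:local}
\int\big(\alpha_\omega(x)+\beta_\omega(x+z_\omega)-1\big)\,d\pi\le3\kappa(\Pi-\Sigma)+O(m^{-10}).
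\end{equation}

\smallskip\noindent\emph{A tournament.}
For active $\omega,\omega'$, say that $\omega$ \emph{covers} $\omega'$ if $\gamma_{x+z_{\omega'}}(A_\omega\cap B_{\omega'})\le2\delta$. We claim that if their frames $s,s'$ share no vector up to sign, then one of $\omega,\omega'$ covers the other.

Suppose not. Under $\gamma_0$, the probability that $|\ip ue|>\Delta/2$ for some $e$ in $s$ or $s'$ is less than $\delta$. By \ref{G3} we can therefore find
\[ y=x+z_{\omega'}+u\in A_\omega\cap B_{\omega'},\qquad
y'=x+z_\omega+u'\in A_{\omega'}\cap B_\omega, \]
where $|u-u'|=O(\sigma L^{3/2})=o(1)$, and $|\ip ue|,|\ip{u'}e|\le\Delta/2$ for all $e$ in the two frames. By Lemma~\ref{lem:flow}(b) and \ref{C1}, we have $\ip{z_\omega}{e_i}=\eps_{\omega,i}+o(\Delta)$, and $\ip{z_\omega}e=o(\Delta)$ for every $e\in\CC$ other than the $\pm e_i$. The same holds for $\omega'$.

It follows that $h_{\pm e_i}(y)=h_{\pm e_i}(x)$ and $h_{\pm e_i}(y')=h_{\pm e_i}(x)\pm\eps_{\omega,i}$. The corresponding statement holds for $s'$ with $y,y'$ exchanged, and $\ip{y'-y}e=o(1)$ for all remaining $e\in\CC$. So $y$ and $y'$ are adjacent in $G$. An arc $y\to y'$ would go from $A_\omega$ to $B_\omega$ with $s$-increment $\eps_\omega$. An arc $y'\to y$ would go from $A_{\omega'}$ to $B_{\omega'}$ with $s'$-increment $\eps_{\omega'}$. Both contradict Lemma~\ref{lem:sets}(a), which proves the claim. In particular, the pairs in which neither member covers the other have $(\pi\times\pi)$-measure at most $\ee^{-D}$.

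\smallskip\noindent\emph{Short lists.}
For $y\in X$ let $\Omega(y)$ be the set of active $\omega$ with $y\in A_\omega$. We choose a short random list of elements of $\Omega(y)$, adapting the usual halving argument for domination in tournaments. Complete $\pi$ to a probability measure by adding a dummy element, and draw $\lceil20L\rceil+1$ blocks of $m^{12}$ independent samples from it. Independently draw $y'\sim\nu_x$. The same samples and the same $y'$ are used for every $y$.

From the first block, put in the list of $y$ the first sample lying in $\Omega(y)\setminus\Omega(y')$. From each later block, add the first sample which lies in $\Omega(y)$ and is not covered by the list so far. If there is no such sample, add nothing. Let $\Gamma(y)$ be the set of active $\omega'$ covered by some member of the final list. In the next two estimates, expectations are over the samples, $y'$ and an independent $y\sim\nu_x$.

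Suppose that the uncovered part $R$ of $\Omega(y)$ has $\pi(R)\ge m^{-11}$ before one of the later blocks. This block meets $R$ with probability at least $1-\ee^{-m}$. The chosen sample then covers a part of $R$ of expected measure at least $(\pi(R)^2-\ee^{-D})/(2\pi(R))$. So in all cases the expected uncovered measure after the block is at most $\pi(R)/2+m^{-11}$. Therefore
\begin{equation}\label{eq:loss}
\E\,\pi(\Gamma(y)^c\cap\Omega(y))\le m^{-10}.
\end{equation}

Next let $\Lambda=\E\,\pi(\Gamma(y)\setminus\Omega(y))$. Given $y,y'$, put $U=\Omega(y)\setminus\Omega(y')$ and $U'=\Omega(y')\setminus\Omega(y)$. If both have measure at least $m^{-11}$, then the first block covers a part of $U'$ of expected measure at least
\[ \frac{(\pi\times\pi)\{(\omega,\omega')\in U\times U':\omega\text{ covers }\omega'\}}{\pi(U)}-\ee^{-m}. \]
Adding the same expression with $y,y'$ exchanged gives at least $\min\{\pi(U),\pi(U')\}-m^{-10}$. Since $\E\pi(U)=\E\pi(U')=\Sigma$ and $\E|\pi(U)-\pi(U')|=\Pi$, we conclude that
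\begin{equation}\label{eq:gain}
\Lambda\ge\tfrac12\E\min\{\pi(U),\pi(U')\}-m^{-10}=\Sigma/2-\Pi/4-m^{-10}.
\end{equation}

\smallskip\noindent\emph{Comparing measures.}
Fix the samples and $y'$. Put $S_\omega=\{y\in X:\omega\in\Gamma(y)\}$ and $p_\omega=\nu_x(S_\omega)$. Every point of $S_\omega$ lies in $A_{\omega'}$ for some sample $\omega'$ covering $\omega$. Hence $\gamma_{x+z_\omega}(S_\omega\cap B_\omega)\le m^{13}\delta$.

The lists partition $X$ into $\exp(O(L^2))$ parts, and $S_\omega$ is a union of parts. Apply Lemma~\ref{lem:shift} to each part. For all active $\omega$ outside a set of measure $m^{-10}$, passing from $\gamma_x$ to $\gamma_{x+z_\omega}$ changes the measures of $S_\omega$ and $X\setminus S_\omega$ by factors $1\pm\kappa$, up to an additive error $\delta\exp(O(L^2))$. As $\gamma_x(X)\ge m^{-30}$, for these $\omega$ we get
\begin{align*}
\beta_\omega(x+z_\omega)&\le1-\frac{(1-\kappa)p_\omega}{(1-\kappa)p_\omega+(1+\kappa)(1-p_\omega)}+m^{-10}\\
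&\le1-p_\omega+3\kappa p_\omega(1-p_\omega)+m^{-10}.
\end{align*}
We integrate this against $\pi$ and average over the samples and $y'$. By \eqref{eq:loss},
\[ \E\int(p_\omega-\alpha_\omega)\,d\pi\ge\Lambda-m^{-10}
\qquad\text{and}\qquad\E\int|p_\omega-\alpha_\omega|\,d\pi\le\Lambda+m^{-10}. \]
So, up to $O(m^{-10})$, the left side of \eqref{eq:local} is at most $-\Lambda+3\kappa(\Sigma+\Lambda)\le3\kappa\Sigma-12\kappa\Lambda$. Now \eqref{eq:local} follows from \eqref{eq:gain}.
\end{proof}

The potential $g$ varies by at most $1/r$ on $X$, so it remains to compare $g_x$ with $g$. They differ because the weights $\psi_s$ depend on position. We show by integration by parts that this dependence has little effect on average over $x$.

\begin{lem}\label{lem:weights}
We have $\E\,\Pi(x)\le\E\,\Sigma(x)+\tO(m^{-2/3})$.
\end{lem}

\begin{proof}
Write $\bar\Sigma=\E\Sigma(x)$ and $Q_x(y)=\E_\omega\,\alpha_\omega(x)\psi_s(y)$. We have $\nabla\psi_s=\sum_i\psi_{s,i}e_i$ and $\nabla^2\psi_s=\sum_{i,j}\psi_{s,ij}e_ie_j^{\sf T}$, with all coefficients $\tO(1)$. By \ref{C3},
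\begin{equation}\label{eq:Q}
|\nabla Q_x|\lesssim m^{-1/2}\qquad\text{and}\qquad\|\nabla^2Q_x\|_\op\lesssim1/m.
\end{equation}
For any fixed $s$ and $x$, a point $y\sim\gamma_x$ satisfies $\max_i|\ip{y-x}{e_i}|\le\sigma L^2$ with probability at least $1-\delta$, and in that case
\begin{equation}\label{eq:psi}
\psi_s(y)=(1+O(L^{-4}))\psi_s(x).
\end{equation}
Also $\nu_x\le m^{30}\gamma_x$, so for every function $f$ we have
\begin{equation}\label{eq:holder}
\|f\|_{L^L(\nu_x)}\le\ee^{30}\|f\|_{L^L(\gamma_x)}.
\end{equation}

Let $x$ be good. Expanding the definitions gives
\begin{equation}\label{eq:identity}
g_x(y)=g(y)-Q_x(y)+Q_x(x)-R_x(y),
\end{equation}
where $R_x(y)=\E_\omega(\psi_s(y)-\psi_s(x))(1_{A_\omega}(y)-\alpha_\omega(x))$. By \eqref{eq:psi} we have $\E_{\nu_x}|R_x|\le\Sigma(x)/4+m^{-10}$. Next we use \eqref{eq:holder}, and apply \ref{G4} first to $Q_x$ and then to $|\nabla Q_x|$. Together with \eqref{eq:Q} this gives
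\begin{equation}\label{eq:osc}
\E_{\nu_x}|Q_x-\E_{\gamma_x}Q_x|\lesssim\E_{\gamma_x}|\nabla Q_x|+1/m.
\end{equation}
Let $u\sim\gamma_0$ be independent of $x$ and $\omega$. Put $P_u(x)=(\nabla Q_x)(x+u)$ and $p=\|P_u(x)\|_2$. From \eqref{eq:identity} and \eqref{eq:osc} we obtain
\begin{equation}\label{eq:Pi}
\E\,\Pi(x)\le\bar\Sigma/2+\tO(m^{-2/3}+p).
\end{equation}

To bound $p$, fix a value $\ell$ taken by $g$ on $X$. For good $x$ we have $\E_{\nu_x}g_x=Q_x(x)$, so \eqref{eq:identity} gives $|\E_{\nu_x}Q_x-\ell|\le1/r+\Sigma(x)+m^{-10}$. By \eqref{eq:Q}, \eqref{eq:osc}, \ref{G4} and Lemma~\ref{lem:smooth}(d), it follows that
\begin{equation}\label{eq:level}
\E|Q_x(x+u)-\ell|\lesssim m^{-1/2}+\bar\Sigma.
\end{equation}

The functions $\alpha_\omega$ are Lipschitz. At almost every good $x$, the gradient of $\alpha_\omega$ is the covariance of $1_{A_\omega}(y)$ and $(y-x)/(\sigma^2-\tau^2)$ under $\nu_x$. Applying Cauchy--Schwarz and \eqref{eq:holder} in each direction, we get $|\nabla\alpha_\omega|\lesssim\sqrt{\alpha_\omega(1-\alpha_\omega)}$ there. At the other points the gradient is the $\nu_x$-integral of the product of the same two functions, so it is $\tO(1)$. Since $P_u(x)=\sum_i\E_\omega\,\alpha_\omega(x)\psi_{s,i}(x+u)e_i$, property \ref{C3} gives $\|P_u'\|_F\lesssim m^{-1/2}$.

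For fixed $u$ define
\[ f_\omega(x)=\alpha_\omega(x)\psi_s(x+u)-\ell,\qquad
W_u(x)=\sum_i\E_\omega\ip{\nabla f_\omega(x)}{e_i}e_i. \]
The coefficient $\ip{\nabla f_\omega}{e_i}$ differs from $\alpha_\omega(x)\psi_{s,i}(x+u)$ by
\[ \alpha_\omega(x)\sum_{j\ne i}\psi_{s,j}(x+u)\ip{e_i}{e_j}+\psi_s(x+u)\ip{\nabla\alpha_\omega(x)}{e_i}. \]
By \ref{C3}, \eqref{eq:psi} and the gradient bounds, this has mean square $\tO(1/m+\bar\Sigma)$. So \ref{C3} gives
\begin{equation}\label{eq:PW}
\|P_u(x)-W_u(x)\|_2\lesssim1/m+\sqrt{\bar\Sigma/m}.
\end{equation}
On the other hand, integration by parts on $\TT$ gives
\[ \E_x\ip{P_u}{W_u}=-\sum_i\int_\TT\E_\omega\,f_\omega\big(\ip{\nabla\mu}{e_i}\ip{P_u}{e_i}+\mu\ip{P_u'e_i}{e_i}\big). \]
As $|f_\omega|\le1$, the first term contributes at most $(k/m)\int|\nabla\mu||P_u|$. By Lemma~\ref{lem:smooth}(c), this has mean $\tO(Kp/m+m^{-20})$ over $u$. For the second term, note that $\E_\omega f_\omega=Q_x(x+u)-\ell$, so by \ref{C3},
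\[ \|\E_\omega f_\omega e_ie_i^{\sf T}\|_F\le|Q_x(x+u)-\ell|/\sqrt m+2/m. \]
Using $\|P_u'\|_F\lesssim m^{-1/2}$ and \eqref{eq:level}, its mean contribution is $\tO(m^{-3/2}+\bar\Sigma/m)$. Combining these bounds with \eqref{eq:PW}, we find
\[ p^2\lesssim p\Big(K/m+\sqrt{\bar\Sigma/m}\Big)+m^{-3/2}+\bar\Sigma/m. \]
Hence $p\lesssim m^{-2/3}+\sqrt{\bar\Sigma/m}$. Any quantity which is $\tO(\sqrt{\bar\Sigma/m})$ is at most $\bar\Sigma/2+\tO(1/m)$, so the lemma follows from \eqref{eq:Pi}.
\end{proof}

We can now reach the contradiction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first check that $\E\psi_s(x)\ge1/2$. The indicator of the $2\Delta$-neighbourhood of $\Z+1/2$ can be written as $4\Delta+H'$, where $H$ is periodic and Lipschitz with $|H|\le1$. Integrating by parts, $\ip x{e_i}$ lies in this neighbourhood with probability at most
\[ 4\Delta+\E_s\int_\TT|\ip{\nabla\mu}{e_i}|\le4\Delta+\tO(K/\sqrt m)\le5\Delta, \]
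by \ref{C3} and Lemma~\ref{lem:smooth}(c). Thus $\psi_s(x)=1$ with probability at least $1-5k\Delta>1/2$.

Now we apply Lemma~\ref{lem:sets}(b) at good points $x$, followed by Lemma~\ref{lem:flow}(a), Lemma~\ref{lem:local} and Lemma~\ref{lem:weights}. This gives
\begin{align*}
\frac1{2n}-2m^{-14}&\le\E\,\psi_s(x)\big(\alpha_\omega(x)+\beta_\omega(x)-1\big)\\
&\le\E\,\psi_s(x)\big(\alpha_\omega(x)+\beta_\omega(x+z_\omega(x))-1\big)+\tO(\eta)\\
&\le\tO(\kappa m^{-2/3}+\eta)=\tO(m^{-7/6}).
\end{align*}
None of the implied constants depends on $C$. For large $C$ this contradicts $n\le m^{7/6}/L^C$, so $T$ has an $s$-map for some frame $s$.
\end{proof}

\section{Applications}\label{sec:applications}

To deduce Theorem~\ref{thm:IR} we need two known constructions: the embedding of trees in $\ell_\infty^{O(\log n)}$ due to Linial, London and Rabinovich~\cite{LLR}, and the ball-growing decomposition of~\cite{AP,LS}. Both are short, so we include them in the forms required.

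\begin{proof}[Proof of Theorem~\ref{thm:IR}]
We start with the upper bound. A tree with $q\ge1$ edges embeds isometrically in $(\Z^j,\|\cdot\|_\infty)$ for some $j\le1+\log_{3/2}q$. Indeed, if $q\ge2$ then it is the union of two subtrees, each with at most $2q/3$ edges, which meet in a single vertex $v$. By induction, embed both in the same lattice with $v$ at the origin. Then add a coordinate equal to $d(v,\cdot)$ on one subtree and $-d(v,\cdot)$ on the other.

Let $C$ be as in Theorem~\ref{thm:main}, and let $m$ be the least power of two which is at least $n^{6/7}(\log n)^C$. For large $n$ we have $n\le m^{7/6}/(\log m)^C$ and $1+\log_{3/2}n\le3\log m$. So every $T\in\mathcal T_n$ has an isometric embedding $\phi$ in $\Z^k$. In any orientation of the graph $G$ from Theorem~\ref{thm:main}, we obtain a homomorphism $f$ with $d_G(f(u),f(v))\ge d_T(u,v)$ for all $u,v$. Homomorphisms do not increase distances, so $f$ gives an isometric copy of $T$. Finally, $G$ has at most $\exp(n^{6/7}(\log n)^{2C+1})$ vertices.

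For the lower bound, let $G$ be any graph on $N$ vertices and let $W\subseteq V(G)$. Pick a vertex of $G[W]$, and let $B_j$ be the ball of radius $j$ around it in $G[W]$. The least $j$ with $|B_{j+1}|\le2|B_j|$ is at most $\log_2N$. Keep $B_j$, delete $B_{j+1}$, and repeat in the remaining graph. The kept balls contain at least half of $W$, and there are no edges between them. Applying this repeatedly to the vertices not yet kept, we partition $V(G)$ into at most $\log_2N+1$ classes, each of which is a union of mutually non-adjacent balls of radius at most $\log_2N$.

Order the vertices class by class, and orient all edges forwards. A directed path meets each class in a single segment, which lies in one ball. If the path is isometric, this segment has at most $2\log_2N+1$ vertices. An isometric copy of $I_n$ therefore requires $n\le2(\log_2N+1)^2$, which is the stated bound.
\end{proof}

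\subsection{Low diameter orderings}

The ordering just used also appears in distributed computing. Ghaffari, Kuhn and Maus~\cite{GKM} call an ordering of $V(G)$ a \emph{$d$-diameter ordering} if any two vertices on an increasing path are within distance $d$ in $G$. Such orderings allow sequential local algorithms to be simulated in few rounds, and they showed that $d=O(\log^2N)$ can be achieved in every graph on $N$ vertices. Our construction shows that the exponent $2$ cannot be reduced below $7/6$.

\begin{cor}
For all large $N$ there is a graph on $N$ vertices in which every $d$-diameter ordering has $d\ge(\log N)^{7/6}/(\log\log N)^{O(1)}$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:IR} we have $\IR(I_n)\le N$ for some $n\ge(\log N)^{7/6}/(\log\log N)^{O(1)}$. Take a graph witnessing this, and add isolated vertices until there are $N$. Given any ordering, orient the edges forwards. An isometric copy of $I_n$ is then an increasing path whose ends are at distance $n-1$.
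\end{proof}

\end{document}
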